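\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\MIP}{\mathrm{MIP}}

\begin{document}

\title{\textbf{\Large{A short proof of an existence theorem for\\ compressed sensing matrices}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bryant and \'O Cath\'ain proved that for each rational $h>3$ and all large $n$ there is an
$n\times\lfloor hn\rfloor$ matrix with $(\ell_1,t)$-recoverability for all $t\leq\sqrt{n}/4$.
Their argument rests on a deep theorem about graph decompositions. We give a self-contained
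proof of a few lines, using the incidence matrix of points and parabolas over a field of order
$2^j$. It needs only the triangle inequality and the fact that a quadratic has at most two
roots. The matrices are explicit, their entries are $0$ and $1$, and the result holds for
every real $h\geq 1$ and every $n\geq 64h^2$.
\end{abstract}

\section{Introduction}\label{intro}

In compressed sensing one tries to reconstruct a vector $x\in\R^N$ from its image under an
$n\times N$ matrix $\Phi$ with $n<N$, knowing that $x$ is {\em $t$-sparse}: no more than $t$
of its coordinates differ from zero. The usual method is to choose, among all vectors with the
observed image, one that minimises the norm $\|z\|_1=\sum_i|z_i|$.

\begin{definition}
A matrix $\Phi$ has {\em $(\ell_1,t)$-recoverability} if each $t$-sparse vector $x$ is the
unique solution of $\Phi z=\Phi x$ of least $\ell_1$-norm. Equivalently,
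$\|x+v\|_1>\|x\|_1$ whenever $x$ is $t$-sparse, $\Phi v=0$ and $v\neq 0$.
\end{definition}

Bryant and \'O Cath\'ain \cite[Theorem 17]{BOC} showed that for each rational $h>3$ there is a
constant $C_h$ such that, for all $n>C_h$, some $n\times\lfloor hn\rfloor$ matrix has
$(\ell_1,t)$-recoverability for all $t\leq\sqrt n/4$. Their deterministic construction
substitutes complex Hadamard matrices into a pairwise balanced design. The design must have a
prescribed number of blocks of each size, and they derive its existence from the list
decomposition theorem of Caro and Yuster \cite{CaroYuster}. No value of $C_h$ is given. The
sequel \cite{BCHO} analyses the performance of the resulting matrices.

We prove their theorem from first principles in Sections \ref{parabolas} and \ref{existence}.
Section \ref{extensions} contains some supplements, on which the proof does not depend.

\subsection{Mutual incoherence and binary matrices}\label{earlier}

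The mutual incoherence parameter $\MIP(\Phi)$ is the largest value of
$|\langle c,c'\rangle|/(\|c\|_2\|c'\|_2)$ over pairs of distinct columns of $\Phi$. Many
deterministic constructions, including that of \cite{BOC}, are analysed with the following
criterion. Our proof does not invoke it.

\begin{theorem}[\cite{DonohoElad,GribonvalNielsen}]\label{mip}
If $\Phi$ has columns of unit length and $\MIP(\Phi)\leq\mu$, where $\mu>0$, then $\Phi$ has
$(\ell_1,t)$-recoverability for all $t<\frac{1}{2\mu}+\frac12$.
\end{theorem}

Designs can be avoided by combining standard results. The shortest such route that we know
takes a prime $p$ with $n/2<p\leq n$, forms the $p\times p^2$ chirp matrix \cite{Chirp},
discards surplus columns and appends zero rows. This uses Bertrand's postulate, the modulus of
a quadratic Gauss sum and Theorem \ref{mip}. It produces complex matrices, with a threshold
$C_h$ that is linear in $h$ and so smaller than ours. Much harder arguments give explicit
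families for which $t$ grows faster than $\sqrt n$ \cite{Bourgain,KummerleMixon}. The proof
below involves no character sums, no inner products and no information about the distribution
of primes.

The closest earlier work concerns binary matrices. Those we use are DeVore's \cite{DeVore},
with polynomials of degree at most two; they go back to Kautz and Singleton
\cite{KautzSingleton}. Lemma \ref{flat} and Proposition \ref{recovery} are special cases of
results of Liu and Xia \cite[Theorems 2 and 1]{LiuXia} on matrices of constant column weight,
which Lotfi and Vidyasagar \cite{LotfiVidyasagar} extended to noisy measurements. The step
from the lemma to the proposition is the usual null space argument \cite{DonohoHuo}.

We therefore claim novelty for neither the matrices nor the inequality. Our contribution has
two parts. First, Liu and Xia use two sums of rows separately, splitting a null vector into
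its positive and negative parts and treating two cases. We subtract one sum from the other,
after which the inequality can be read off. Second, we observe that for quadratics the
inequality leaves exactly enough room to round $\sqrt n$ down to a power of two, and so gives
the whole theorem of \cite{BOC}, including the constant $\frac14$. We have not seen this
deduction elsewhere.

\section{Incidence matrices of parabolas}\label{parabolas}

Let $\F_q$ be a field with $q$ elements. There are $q^3$ polynomials of degree at most $2$
over $\F_q$, counting the zero polynomial.

\begin{construction}\label{con}
Given $n\geq q^2$ and $N\leq q^3$, let $P$ be any set of $N$ of these polynomials (for
instance, the first $N$ in lexicographic order). Define an $n\times N$ matrix $\Phi$ as
follows.
\begin{itemize}
\item The columns are labelled by the polynomials $g\in P$, and the first $q^2$ rows by the
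points $(a,b)\in\F_q^2$.
\item The entry in row $(a,b)$ and column $g$ is $1$ if $g(a)=b$. All other entries of $\Phi$
are $0$.
\end{itemize}
\end{construction}

\begin{lemma}\label{flat}
If $\Phi$ is given by Construction \ref{con} and $\Phi v=0$, then $q|v_f|\leq\|v\|_1$ for
every $f\in P$.
\end{lemma}

\begin{proof}
Let $m_{fg}$ be the number of $a\in\F_q$ with $f(a)=g(a)$. In column $g$, the $q$ rows
$(a,f(a))$ sum to $m_{fg}$, and the $q$ rows $(0,b)$ sum to $1$. Every row annihilates $v$, so
\[ \sum_{g\in P}(m_{fg}-1)\,v_g=0. \]
Here $m_{ff}=q$. For $g\neq f$, the polynomial $f-g$ has at most two roots, so
$|m_{fg}-1|\leq 1$. Hence $(q-1)|v_f|\leq\sum_{g\neq f}|v_g|$. Now add $|v_f|$ to both sides.
\end{proof}

\begin{proposition}\label{recovery}
The matrix $\Phi$ of Construction \ref{con} has $(\ell_1,t)$-recoverability for all $t<q/2$.
\end{proposition}

\begin{proof}
Let $x$ have support $S$ with $|S|\leq t$, and let $\Phi v=0$ with $v\neq 0$. By the triangle
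inequality on the coordinates in $S$, and then Lemma \ref{flat},
\[ \|x+v\|_1-\|x\|_1\;\geq\;\sum_{f\notin S}|v_f|-\sum_{f\in S}|v_f|
\;=\;\|v\|_1-2\sum_{f\in S}|v_f|\;\geq\;\Big(1-\frac{2t}{q}\Big)\|v\|_1\;>\;0. \qedhere \]
\end{proof}

Both proofs apply word for word to complex vectors $x$ and $v$.

\section{Existence of compressed sensing matrices}\label{existence}

It remains to choose $q$. The following statement contains \cite[Theorem 17]{BOC}, with
$C_h=64h^2$.

\begin{theorem}\label{main}
Let $h\geq 1$ be a real number. For every integer $n\geq 64h^2$, Construction \ref{con} yields
an $n\times\lfloor hn\rfloor$ matrix with entries in $\{0,1\}$ which has
$(\ell_1,t)$-recoverability for all $t\leq\frac{\sqrt n}{4}$.
\end{theorem}

\begin{proof}
Let $q$ be the power of $2$ with $\frac{\sqrt n}{2}<q\leq\sqrt n$. Then $q^2\leq n$ and
$q^3>\frac{\sqrt n}{8}\,n\geq hn$, so Construction \ref{con} applies with
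$N=\lfloor hn\rfloor$. Since $\frac{\sqrt n}{4}<\frac q2$, Proposition \ref{recovery} gives
the result.
\end{proof}

\begin{remark}
The subtraction in Lemma \ref{flat} is what makes a power of $2$ good enough. Applying
Theorem \ref{mip} with the bound $\MIP(\Phi)\leq 2/q$ gives only $t<\frac q4+\frac12$, which
can be as small as about $\sqrt n/8$.
\end{remark}

\section{Extensions and modifications}\label{extensions}

The matrices in \cite{BOC} are also studied there as frames. These further properties are not
part of the existence theorem, but they too can be obtained from Construction \ref{con}.
Throughout this section $N=\lfloor hn\rfloor$.

\subsection{Full rank and tight frames}

The zero rows in Construction \ref{con} are only a convenience. Take a basis of the row space
from among the rows of the matrix $\Phi$ in Theorem \ref{main}. Since $N\geq n$, we can extend
it to $n$ linearly independent rows by adjoining standard basis vectors of $\R^N$. The null
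space of the new matrix lies inside that of $\Phi$, so recoverability is preserved. Thus the
theorem holds with a $\{0,1\}$-matrix of rank $n$. Orthonormalising the rows of that matrix
does not change its null space, and makes its columns a tight frame for $\R^n$.

\subsection{A better constant using primes}

If the prime number theorem is allowed, the constant $\frac14$ can be almost doubled.

\begin{proposition}\label{primes}
Let $h\geq 1$ and $0<c<\frac12$. For all sufficiently large $n$, Construction \ref{con} yields
an $n\times N$ matrix with $(\ell_1,t)$-recoverability for all $t\leq c\sqrt n$.
\end{proposition}

\begin{proof}
Let $q$ be the largest prime not exceeding $\sqrt n$. The prime number theorem gives
$q/\sqrt n\to 1$. Hence $q^3\geq N$ and $q/2>c\sqrt n$ for large $n$, and Proposition
\ref{recovery} applies.
\end{proof}

\subsection{Real $1$-equiangular frames}

Write $\mu_{n,N}=\sqrt{(N-n)/(n(N-1))}$ for the Welch bound. In the terminology of \cite{BOC},
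an $n\times N$ matrix is a {\em $1$-equiangular frame} if it has rank $n$ and its mutual
incoherence parameter is at most $2\mu_{n,N}$.

\begin{proposition}
Let $h>\frac43$. For all sufficiently large $n$ there is a real $n\times N$ $1$-equiangular
frame with $(\ell_1,t)$-recoverability for all $t\leq\frac{\sqrt n}{4}$.
\end{proposition}

\begin{proof}
Take $q$ and $\Phi$ as in the proof of Proposition \ref{primes}, and form $\Psi$ by
subtracting $1/q$ from each entry in the first $q^2$ rows of $\Phi$. (This is the familiar
simplex embedding of a $q$-ary code.) Each column of $\Phi$ contains $q$ ones, so columns $f$
and $g$ of $\Psi$ have inner product $m_{fg}-2+1=m_{fg}-1$. Therefore
$\MIP(\Psi)\leq 1/(q-1)$. As $n\to\infty$,
\[ \frac{1}{(q-1)\mu_{n,N}}\longrightarrow\sqrt{\frac{h}{h-1}}<2, \]
so $\MIP(\Psi)<2\mu_{n,N}$ for large $n$. By continuity, the same inequality holds for
$\Psi+\delta\,[\,I_n\mid 0\,]$ when $\delta$ is small, and this matrix has rank $n$ for all
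but finitely many $\delta$. Choose $\delta$ with both properties and scale the columns to unit
length. Since $\mu_{n,N}\leq 1/\sqrt n$, Theorem \ref{mip} gives the stated recoverability.
\end{proof}

\end{document}
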